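\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\inte}{\operatorname{int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DL}{$\mathcal D$-$L^1$-Liouville}

\begin{document}
\title{The $L^1$-Liouville property on graphs by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted graphs, $L^1$-Liouville property, super-harmonic functions, ends}
\subjclass[2020]{05C63, 31C20, 39A12}

\begin{abstract}
Adriani and Setti showed that a graph is $L^1$-Liouville exactly when one of its ends is Dirichlet $L^1$-Liouville. We prove their theorem directly from the definition of the Laplacian, without Green functions, mean exit times or exhaustions. In one direction a super-harmonic function is multiplied by an indicator function, and in the other it is cut at a constant height. The argument also covers parabolic graphs of infinite measure, and shows that parabolic graphs of finite measure are the only exceptions. We add a short derivation of the results of the same authors on model graphs and curvature comparison.
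\end{abstract}

\maketitle

\section{Introduction}

A manifold or a weighted graph is called $L^1$-Liouville when it carries no non-constant, non-negative, integrable super-harmonic function. On manifolds, Grigor'yan \cite{Gri} identified this property with the non-integrability of the Green function and deduced it from stochastic completeness. The corresponding facts on graphs are due to Hua and Keller \cite[Theorem 1.7]{HK}. The Green function is also the main tool in later work, which treats general elliptic operators \cite{GPR} and relates $L^q$-Liouville properties to capacities \cite{GPS,HS}.

Unlike stochastic completeness, the $L^1$-Liouville property can be forced by a single end. After the examples in \cite{BPS}, this was made precise on manifolds by Pessoa, Pigola and Setti \cite[Theorem 33]{PPS}, using a Dirichlet version of the property. Adriani and Setti \cite{AS} developed the theory on graphs. Their concluding theorem, \cite[Theorem 5.6]{AS}, says that the $L^1$-Liouville property is equivalent to the Dirichlet property of the complement of a finite set, and also to the Dirichlet property of at least one end. Their proof, the only one we know on graphs, constructs Green functions and mean exit times by exhaustion, both on the graph and on its subgraphs. It then characterizes the two Liouville properties through these objects and compares them by the maximum principle.

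Here we obtain that theorem (Theorem \ref{main}) by turning a function which violates one property directly into a function which violates the other. The two operations are
\[
u\longmapsto u\,\one_{\inte N}
\qquad\text{and}\qquad
u\longmapsto\min\{u+\one_K,\,c\},
\]
where $N$ is a subgraph, $K$ is a finite set and $c>0$ is small. No equation is solved, no limit is taken and no outside result is used. Truncating a super-harmonic function is a classical device, and it is applied to a radial function in the proof of \cite[Theorem 4.2]{AS}. Our point is that it can replace all the potential theory behind the theorem on ends. For bounded functions there is a parallel theory of massive sets, see \cite[Section 4]{Gri99}, and see \cite{HKPS} for bounded harmonic functions on domains in graphs.

Two hypotheses are used in the proof of \cite[Theorem 5.6]{AS} without appearing in its statement: the graph has a Green function, and the interior of the subgraph is connected. We relax the first as far as is possible. We keep the second for a prescribed subgraph, and do not need it for the existence of an end. Examples \ref{ex1} and \ref{ex2} show that the statement is false if these restrictions are dropped.

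Section \ref{sec:setup} fixes the notation. Section \ref{sec:L1} contains the truncation argument and Section \ref{sec:Dir} the main theorem. Section \ref{sec:comp}, on which the main theorem does not depend, recovers the results of \cite{AS} on models and curvature comparison. Results of \cite{AS} are numbered as in the arXiv version.

\section{Set up and basic facts}\label{sec:setup}

Throughout, $G=(V,b,m)$ consists of an infinite set $V$, a symmetric weight $b:V\times V\to[0,\infty)$ with $b(x,x)=0$, and a measure $m:V\to(0,\infty)$. Vertices $x,y$ are neighbors if $b(x,y)>0$, and $G$ is assumed connected and locally finite. The Laplacian is
\[
\Delta u(x)=\frac1{m(x)}\sum_{y\in V}b(x,y)\bigl(u(x)-u(y)\bigr),
\]
and $u$ is super-harmonic where $\Delta u\ge0$. The graph is parabolic if all non-negative super-harmonic functions on $V$ are constant.

We identify a subgraph $N$ with its set of vertices. Its interior $\inte N$ consists of the vertices of $N$ whose neighbors all lie in $N$, and $\partial N=N\setminus\inte N$. We write $\overline N$ for $N$ together with all neighbors of its vertices. A set is cofinite if its complement is finite. By local finiteness, $\overline K$ is finite when $K$ is finite, and $\inte N$ is cofinite when $N$ is cofinite. An end with respect to a finite set $K$ is an infinite connected component of $V\setminus K$. An end of $G$ is an end with respect to some finite set.

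We need two facts, both read off from the formula for $\Delta$.
\begin{itemize}
\item[(A)] If $v\le u$ on $V$ and $v(x)=u(x)$, then $\Delta v(x)\ge\Delta u(x)$.
\item[(B)] If $u\ge0$ on $V$, $u(x)=0$ and $\Delta u(x)\ge0$, then $u$ vanishes at all neighbors of $x$. Hence, on a connected set where it is super-harmonic, $u$ is either strictly positive or identically zero.
\end{itemize}
Write $u\wedge c=\min\{u,c\}$ for a constant $c$. By (A), comparing $u\wedge c$ with $c$ if $u(x)\ge c$ and with $u$ otherwise,
\begin{equation}\label{min}
\Delta(u\wedge c)(x)\ge0\qquad\text{whenever $u(x)\ge c$ or $\Delta u(x)\ge0$.}
\end{equation}

\section{The $L^1$-Liouville property}\label{sec:L1}

We first show that finitely many vertices may be ignored when testing the Liouville property.

\begin{defn}
The graph $G$ is \emph{$L^1$-Liouville} if every $0\le u\in L^1(V,m)$ with $\Delta u\ge0$ on $V$ is constant. We call a set $\Omega\subset V$ \emph{admissible} if there is $0\le u\in L^1(V,m)$ with $u>0$ and $\Delta u\ge0$ on $\Omega$.
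\end{defn}

Subsets of admissible sets are clearly admissible.

\begin{lem}\label{cut}
Let $u\ge0$ be strictly positive and super-harmonic outside a finite set $K$. Then, for small $c>0$, the function $v=(u+\one_K)\wedge c$ is strictly positive and super-harmonic on all of $V$.
\end{lem}

\begin{proof}
The function $w=u+\one_K$ is strictly positive, and $\Delta w=\Delta u\ge0$ outside $\overline K$. Choose $c>0$ with $w\ge c$ on the finite set $\overline K$, and apply \eqref{min} to $w$.
\end{proof}

\begin{thm}\label{crit}
Suppose that $G$ is non-parabolic or that $m(V)=\infty$. The following are equivalent:
\begin{itemize}
\item[1)] $G$ is not $L^1$-Liouville;
\item[2)] every subset of $V$ is admissible;
\item[3)] some cofinite subset of $V$ is admissible.
\end{itemize}
\end{thm}

\begin{proof}
A function violating the $L^1$-Liouville property is strictly positive by (B), so $1)\Rightarrow2)\Rightarrow3)$.

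Assume $3)$. Lemma \ref{cut} gives a strictly positive super-harmonic function $v\le u+\one_K\in L^1(V,m)$. If $v$ is non-constant, $1)$ holds. Otherwise $m(V)<\infty$, so $G$ is non-parabolic and there is a super-harmonic $h\ge0$ with $h(x)<h(y)$ for some $x,y$. Then $h\wedge h(y)$ is non-constant, super-harmonic by \eqref{min}, and integrable because it is bounded.
\end{proof}

\section{The Dirichlet $L^1$-Liouville property}\label{sec:Dir}

The next definition is that of \cite[Definition 5.1]{AS}. Functions on a subgraph are extended by zero, which does not change their Laplacian at interior vertices.

\begin{defn}
A subgraph $N$ is \emph{\DL} if zero is the only function $0\le u\in L^1(N,m)$ with $\Delta u\ge0$ on $\inte N$ and $u=0$ on $\partial N$.
\end{defn}

\begin{lem}\label{dict}
Let $\inte N\ne\emptyset$. If $\inte N$ is admissible, then $N$ is not \DL. The converse holds if $\inte N$ is connected.
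\end{lem}

\begin{proof}
Let $u$ be as in the definition of admissibility. Then $u\one_{\inte N}$ is non-zero, vanishes on $\partial N$, and is super-harmonic on $\inte N$ by (A). The converse is (B).
\end{proof}

We come to the main theorem. Parts $2)$ and $3)$ are the two assertions of \cite[Theorem 5.6]{AS}, and part $1)$ is the subgraph criterion in \cite[Corollary 5.5]{AS}.

\begin{thm}\label{main}
Suppose that $G$ is non-parabolic or that $m(V)=\infty$.
\begin{itemize}
\item[1)] If some subgraph with non-empty interior is \DL, then $G$ is $L^1$-Liouville.
\item[2)] A cofinite subgraph $N$ with connected interior is \DL\ if and only if $G$ is $L^1$-Liouville.
\item[3)] $G$ has a \DL\ end if and only if $G$ is $L^1$-Liouville.
\end{itemize}
\end{thm}

\begin{proof}
$1)$ If $G$ is not $L^1$-Liouville, every set is admissible, and Lemma \ref{dict} applies. Cofinite subgraphs and ends are infinite and have finite boundary, so this also proves the ``only if'' parts of $2)$ and $3)$.

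From now on let $G$ be $L^1$-Liouville. By Theorem \ref{crit}, no cofinite set is admissible.

$2)$ The set $\inte N$ is cofinite and connected, so $N$ is \DL\ by Lemma \ref{dict}.

$3)$ Let $K\ne\emptyset$ be finite. Every component of $V\setminus K$ meets the finite set $\overline K$, so there are finitely many components. Hence, if $F_1,\dots,F_n$ are the infinite ones, $\Omega=\bigcup_i\inte F_i$ is cofinite. Suppose that each $\inte F_i$ is admissible, with function $u_i$. The function $\sum_i u_i\one_{F_i}$ agrees with $u_i$ at every vertex of $\inte F_i$ and at its neighbors. It therefore makes $\Omega$ admissible, which is impossible.

So $\inte F$ is not admissible for some $F=F_i$. If $\inte F$ is connected, Lemma \ref{dict} shows that $F$ is the required end. In general we take $\overline F$. Its interior lies between $F$ and $\overline F$, so it is connected and not admissible, and $\overline F$ is \DL. Finally, $\overline F$ is infinite and connected, and the vertices outside it which have a neighbor in it form a subset $K'$ of $\overline K$. Thus $\overline F$ is an end with respect to $K'$.
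\end{proof}

\begin{remark}
If the ends with respect to a given $K$ have connected interiors, the proof finds the \DL\ end among them. In any case, the end may be taken with respect to a finite set containing a prescribed finite set $K_0$. Indeed, if $K\supset\overline{K_0}$, then $\overline F$ misses $K_0$ and is an end with respect to $K'\cup K_0$. All the proofs above also work unchanged with $L^q$, $0<q<\infty$, in place of $L^1$.
\end{remark}

The following examples account for the hypotheses of Theorem \ref{main}.

\begin{exmp}\label{ex1}
Let $G$ be parabolic with $m(V)<\infty$. Then $G$ is $L^1$-Liouville, while the constant $1$ makes every set admissible. By Lemma \ref{dict}, no end and no cofinite subgraph is \DL. Hence $2)$ and $3)$ fail on \emph{every} graph excluded from the theorem.

One such graph is $\mathbb N_0$ with edges $b(n,n+1)=1$ and measure $m(n)=2^{-n}$. It is parabolic because the increments $d_n=u(n+1)-u(n)$ of a super-harmonic function satisfy $0\ge d_0\ge d_1\ge\cdots$, so they all vanish if $u\ge0$.
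\end{exmp}

\begin{exmp}\label{ex2}
In $2)$ it is not enough that $N$ be connected. The lattice $\mathbb Z^3$ with unit weights and $m\equiv1$ is non-parabolic by P\'olya's theorem. It is $L^1$-Liouville by Lemma \ref{test} below, applied with $f_n(x)=(n-|x|_1)_+$ and $C=6$. The subgraph
\[
N=\mathbb Z^3\setminus\{\pm2e_1,\pm2e_2,\pm2e_3\}
\]
is connected and cofinite. However, the origin is an interior vertex whose neighbors all lie in $\partial N$, so $\one_{\{0\}}$ shows that $N$ is not \DL.
\end{exmp}

Invariance under finite perturbations holds with no exception.

\begin{cor}
Let $G$ and $G'$ become the same weighted graph after finitely many vertices are deleted from each. Then both are $L^1$-Liouville or neither is.
\end{cor}

\begin{proof}
Let $u$ violate the property on $G$. Subtracting a constant, we may assume $\inf u=0$. By (B) we still have $u>0$, so $u$ has infimum zero on every cofinite set. Restrict $u$ to the common part and extend it by zero to $G'$. Lemma \ref{cut} then gives a strictly positive, integrable, super-harmonic function on $G'$. Its infimum is zero, so it is not constant.
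\end{proof}

\section{Comparison theorems}\label{sec:comp}

The criteria in Sections 3 and 4 of \cite{AS} follow from truncation and the identity
\begin{equation}\label{green}
\sum_V f\,(\Delta u)\,m=\sum_V u\,(\Delta f)\,m\qquad\text{for finitely supported $f$,}
\end{equation}
which expresses the symmetry of $b$. We begin with a test function argument of a familiar kind; compare the capacitary criteria in \cite{GPS,HS}.

\begin{lem}\label{test}
Suppose that there are finitely supported functions $f_n\ge0$ and a constant $C>0$ with $\Delta f_n\le C$ on $V$ and $f_n\to\infty$ pointwise. Then $G$ is $L^1$-Liouville.
\end{lem}

\begin{proof}
Let $0\le u\in L^1(V,m)$ be super-harmonic, fix $x$ and put $v=u\wedge u(x)$. By \eqref{min} and \eqref{green},
\[
0\le f_n(x)\,\Delta v(x)\,m(x)\le\sum_V v\,(\Delta f_n)\,m\le C\|u\|_{L^1},
\]
so $\Delta v(x)=0$. As $v$ is maximal at $x$, this gives $u(y)\ge u(x)$ for every neighbor $y$ of $x$. Since $x$ is arbitrary, $u$ is constant.
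\end{proof}

Fix $x_0\in V$, and let $B_r$ and $S_r$ be the combinatorial balls and spheres about $x_0$. The outer and inner curvatures at $x\in S_r$ are
\[
k_\pm(x)=\frac1{m(x)}\sum_{y\in S_{r\pm1}}b(x,y).
\]
A model is a rooted graph $\tilde G$ whose curvatures $\tilde k_\pm$ depend only on $r$. For a model we put
\[
a_r=\frac{\tilde m(\tilde B_r)}{\tilde k_+(r)\,\tilde m(\tilde S_r)}
=\frac{\tilde m(\tilde B_r)}{\tilde k_-(r+1)\,\tilde m(\tilde S_{r+1})}.
\]
Both denominators equal the total weight of the edges from $\tilde S_r$ to $\tilde S_{r+1}$.

In this section only, we use the standard construction of the Green function, see \cite[Chapter 6]{KLW21}. There is a symmetric kernel $g_r\ge0$, vanishing outside $B_r\times B_r$, such that $\Delta g_r(x,\cdot)=\one_{\{x\}}/m(x)$ on $B_r$ for $x\in B_r$. If $G$ is non-parabolic, $g_r$ increases to a finite kernel $g$ with $\Delta g(x,\cdot)=\one_{\{x\}}/m(x)$ on $V$. Note that $\Delta g_r(x,\cdot)\le0$ outside $B_r$.

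\begin{thm}\label{comp}
Let $G$ be a graph and $\tilde G$ a model.
\begin{itemize}
\item[1)] If $\sum_r a_r=\infty$, and $k_+\le\tilde k_+(r)$ and $k_-\ge\tilde k_-(r)$ on $S_r$ for all large $r$, then $G$ is $L^1$-Liouville.
\item[2)] If $\sum_r a_r<\infty$, and $k_+\ge\tilde k_+(r)$ and $k_-\le\tilde k_-(r)$ on $S_r$ for all large $r$, then $G$ is not $L^1$-Liouville.
\end{itemize}
\end{thm}

\begin{proof}
Up to sign and an additive constant, we use the radial function from the proof of \cite[Theorem 4.6]{AS}. Set $h=\sum_{j<r}a_j$ on $S_r$. For $x\in S_r$ and $r\ge1$,
\[
-\Delta h(x)=k_+(x)a_r-k_-(x)a_{r-1},
\qquad
\tilde k_+(r)a_r-\tilde k_-(r)a_{r-1}=1.
\]

$1)$ Here $-\Delta h\le1$ outside a finite set, so $-\Delta h\le C$ on $V$ for some $C>0$. The functions $f_n=n-(h\wedge n)$ are finitely supported, and $\Delta f_n\le\max\{0,-\Delta h\}\le C$ by (A). Lemma \ref{test} applies.

$2)$ The function $\varphi=\sum_j a_j-h$ is strictly positive, tends to zero at infinity, and satisfies $\Delta\varphi\ge1$ outside a finite set $K$. Its truncation from Lemma \ref{cut} is non-constant, so $G$ is non-parabolic. By \eqref{green},
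\[
\sum_V g_r(x_0,\cdot)\,(\Delta\varphi)\,m=\sum_V\varphi\,\Delta g_r(x_0,\cdot)\,m\le\varphi(x_0).
\]
Letting $r\to\infty$, we get
\[
\sum_{V\setminus K}g(x_0,\cdot)\,m\le\varphi(x_0)+\sum_K g(x_0,\cdot)\,|\Delta\varphi|\,m<\infty.
\]
Thus $g(x_0,\cdot)$ violates the $L^1$-Liouville property.
\end{proof}

Taking $G=\tilde G$, we see that a model is $L^1$-Liouville exactly when $\sum_r a_r=\infty$. By \cite[Theorem 5]{KLW}, divergence of this series is also equivalent to stochastic completeness of the model. This gives \cite[Theorem 3.5]{AS}, and Theorem \ref{comp} then contains \cite[Theorems 4.2 and 4.6]{AS}.

\begin{remark}
Lemma \ref{test} also yields the criterion of \cite[Theorem 1.7]{HK} and \cite[Theorem 3.2]{AS}: a non-parabolic graph is $L^1$-Liouville if and only if $g(x,\cdot)\notin L^1(V,m)$ for some, or equivalently all, $x$. Necessity is clear. For sufficiency, $f_r=\sum_y g_r(\cdot,y)m(y)$ satisfies $\Delta f_r=1$ on $B_r$ and $\Delta f_r\le0$ elsewhere, and $f_r(x)\to\infty$. For $y\in B_r$, the inequality $\Delta f_r(y)\ge0$ gives $f_r(y)\sum_z b(y,z)\ge b(y,x)f_r(x)$. So divergence passes from each vertex to its neighbors, and $f_r\to\infty$ everywhere.
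\end{remark}

\end{document}
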